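# Surface area of spherical simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is conjectured that the regular simplex has the least surface area among all simplices of a given volume in the sphere $\mathbb S^d$. We prove this, with uniqueness, for all normalized volumes between $2^{-(d+1)}$ and $q^{d+1}$, where $q<1$ is arbitrary and $d\ge d_0(q)$. We also prove the conjectured inequality up to a factor $1-o(1)$ as $d\to\infty$, uniformly over all volumes.

The main tool is a sharp lower bound for the entropy of a Gaussian vector conditioned on a translated simplicial cone, in terms of the Gaussian measures of the facets. As a probabilistic application, we show that the distribution function of the maximum of correlated standard Gaussian variables crosses that of independent ones at most once.

**Keywords.** Spherical simplex, regular simplex, isoperimetric inequality, solid angle, orthant probability, entropy, Föllmer process, Gaussian maxima.

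**MSC 2020.** Primary: 52A55, 52A40; Secondary: 52B60, 60E15, 60G15.

## 1. Introduction and main results

### 1.1. The isoperimetric problem for simplices

Among Euclidean simplices of a given volume, the regular one has the least surface area; see [10]. L. Fejes Tóth [8] proved the same for hyperbolic tetrahedra. The present paper is concerned with the sphere.

Let $d\ge2$ and $n=d+1$. A *spherical simplex* is a set of the form
$$S=\{z\in\mathbb S^d:\langle z,u_1\rangle\le0,\dots,\langle z,u_n\rangle\le0\},$$
where $u_1,\dots,u_n\in\mathbb R^n$ are linearly independent unit vectors. We write $|\partial S|$ for its surface area and $\alpha(S)=\operatorname{Vol}S/\operatorname{Vol}\mathbb S^d$ for its normalized volume.

The simplex is *regular* if $\langle u_i,u_j\rangle=\rho$ for all $i\ne j$. As $\rho$ runs through $(-1/d,1)$, its normalized volume increases from $0$ to $1/2$, passing through $2^{-n}$ at $\rho=0$. Thus, for every $S$ there is a regular simplex $S^*$ of the same volume.

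**Conjecture 1.1.** *Every spherical simplex satisfies $|\partial S|\ge|\partial S^*|$.*

This is stated by Akopyan and Karasev [1, Conjecture 2.3] in their work on the smallest solid angle of a Euclidean simplex. As they report, it is known for $d=2$, while for spherical tetrahedra Böhm showed that the regular one is a local extremum.

More is known if a radius is prescribed. The regular simplex has the largest volume for a given circumradius, by Böröczky [4]. It has the smallest volume for a given inradius, by Basit and Lángi [3] for $d=3$ and by Jin, Li, Tan and Wang [11] in general. The Gaussian counterpart of the latter result is due to Mulgund [15]. These results do not order the surface areas of simplices of equal volume, because for a fixed inradius the regular simplex minimizes both quantities.

### 1.2. Results on spherical simplices

Our first result confirms the conjecture for an interval of exponential rates of the volume.

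**Theorem 1.2** (Exact isoperimetric inequality). *In each of the following cases, $|\partial S|\ge|\partial S^*|$, with equality only if $S$ is regular.*

(a) *$2^{-n}\le\alpha(S)\le q^n$, where $q\in(1/2,1)$ is arbitrary and $d\ge d_0(q)$.*

(b) *$2^{-n}\le\alpha(S)\le(1/2+c)^n$, where $d\ge2$ is arbitrary and $c>0$ is an absolute constant.*

The next result needs no restriction on the volume.

**Theorem 1.3** (Asymptotic isoperimetric inequality). *There is a sequence $\eta_d\to0$ such that every simplex $S\subseteq\mathbb S^d$ satisfies*
$$|\partial S|\ge(1-\eta_d)\,|\partial S^*|.$$
*For simplices with $\alpha(S)\le2^{-n}$ one may take $\eta_d=C(\log d)/d$, with an absolute constant $C$.*

We do not prove Conjecture 1.1 in full. In particular, for volumes below $2^{-n}$, and for volumes that are not exponentially small, our bound for general simplices is only asymptotically sharp.

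Theorem 1.2 will be reduced to the following criterion, which holds in every dimension.

**Theorem 1.4** (Simplices with large inradius). *Let $\alpha(S)\ge2^{-n}$, and let $\rho\ge0$ be the parameter of $S^*$. If the inradius $r$ of $S$ satisfies $\sin^2r>\rho$, then $|\partial S|\ge|\partial S^*|$, with equality only if $S$ is regular.*

For comparison, the inradius of $S^*$ satisfies $\sin^2 r=\rho+(1-\rho)/n$.

### 1.3. Results on orthant probabilities

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. The function $\lambda=\varphi/\Phi$ is a decreasing bijection of $\mathbb R$ onto $(0,\infty)$. Define $\psi:(0,\infty)\to\mathbb R$ by
$$\psi(\lambda(x))=\tfrac12x\lambda(x)-\log\Phi(x).$$
Let $X$ be a centred Gaussian vector whose covariance is a nonsingular $n\times n$ correlation matrix $R$. Put
$$P_R(b)=\mathbb P[X_1\le b_1,\dots,X_n\le b_n],\qquad F_R(x)=P_R(x,\dots,x).$$

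**Theorem 1.5** (Entropy inequality). *Let $b\in\mathbb R^n$ and $a_i=\partial_i\log P_R(b)$. Then*
$$\sum_{i=1}^n\psi(a_i)+\frac12\log\det R\ \le\ -\log P_R(b)+\frac12\sum_{i=1}^na_ib_i\ \le\ \sum_{i=1}^n\psi(a_i).$$
*Equality holds on the right if and only if $R$ is the identity matrix.*

The middle term is the differential entropy that $X$ loses when it is conditioned on $X\le b$. The main assertion is the upper bound.

**Corollary 1.6** (Single crossing). *The function $\lambda(x)^{-2}\log\big(F_R(x)/\Phi(x)^n\big)$ is nondecreasing. In particular, if $F_R(x)\ge\Phi(x)^n$ holds at one level, then it holds at all higher levels.*

Theorem 1.5 is proved in Section 3, and Corollary 1.6 and Theorem 1.4 in Section 4. Sections 5 and 6 contain the proofs of Theorems 1.2 and 1.3.

## 2. Facts from Gaussian and convex geometry

### 2.1. General notation

We write $\bar\Phi=1-\Phi$ and $\mathbf 1=(1,\dots,1)^\top$. The identity matrix is $\mathrm{Id}$, and $\operatorname{Ent}$ denotes differential entropy. The letters $c,C$ denote positive constants that may change from line to line.

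### 2.2. Spherical simplices and orthant probabilities

Let $R$ be the Gram matrix of the normals of $S$. Polar coordinates give
$$\alpha(S)=F_R(0),\qquad|\partial S|=\sqrt{2\pi}\,\operatorname{Vol}(\mathbb S^{d-1})\,F_R'(0).$$
Hence, for a fixed volume, we have to minimize
$$\sigma=\frac{F_R'(0)}{F_R(0)}=\sum_{i=1}^n\partial_i\log P_R(0).$$
We write $\sigma_0$ for the value of $\sigma$ at $S^*$.

The inradius satisfies $\sin^{-2}r=\mathbf 1^\top R^{-1}\mathbf 1$. Thus, $\sin^2r>\rho$ holds if and only if $R-\rho\mathbf 1\mathbf 1^\top$ is positive definite.

Suppose that this is the case, with $0<\rho<1$, and put
$$\kappa=\sqrt{\frac{\rho}{1-\rho}},\qquad R^\circ=\frac{R-\rho\mathbf 1\mathbf 1^\top}{1-\rho}.$$
Splitting off a common Gaussian summand gives $F_R(x)=\int F_{R^\circ}(\kappa h)\varphi(h-x/\sqrt\rho)\,dh$. Therefore,
$$F_R(0)=\int F_{R^\circ}(\kappa h)\varphi(h)\,dh,\qquad F_R'(0)=\frac1{\sqrt\rho}\int hF_{R^\circ}(\kappa h)\varphi(h)\,dh.\tag{2.1}$$
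For the Gram matrix $R_\rho$ of $S^*$ we have $F_{R^\circ}=\Phi^n$. This representation of equicorrelated probabilities is classical; see [17], and [12] for a more general form.

### 2.3. Log-concavity

The function $P_R$ is log-concave by Prékopa's theorem [16], and $\Phi^{-1}\circ F_R$ is concave by Ehrhard's inequality [6].

A density $p$ on an interval is *strongly log-concave* if $p(h)e^{h^2/2}$ is log-concave. A random variable $H$ with such a density is a $1$-Lipschitz image of a standard Gaussian variable [5]. Consequently,
$$\operatorname{Var}H\le1,\qquad\mathbb P[|H-\mathbb EH|>t]\le2e^{-t^2/2},\qquad\mathbb E|g(H)-\mathbb Eg(H)|\le C\,\mathbb E|g'(H)|\tag{2.2}$$
for smooth $g$. If $p$ is smooth and positive on $\mathbb R$ with mode $h_*$, integration by parts gives $\mathbb E(H-h_*)^2\le1$. In particular, $|\mathbb EH-h_*|\le1$.

### 2.4. Truncated normal distributions

For $a=\lambda(x)$, let $W_a$ have the density $\varphi(y-x)/\Phi(x)$, $y\ge0$. Its value at $0$ is $a$. Define
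$$M(a)=\mathbb EW_a=x+a,\qquad G(a)=aM(a)=1-\operatorname{Var}W_a,\qquad v(a)=\frac{\operatorname{Var}W_a}{M(a)^2}.$$
Then $\lambda'(x)=-G(a)\in(-1,0)$. The derivative $\lambda''(x)$ is the third central moment of $W_a$, so it is bounded by (2.2).

Strict log-concavity gives $\mathbb E(W_a-t)_+<M(a)\,\mathbb P[W_a>t]$ for $t>0$. Integrating over $t$, we obtain $0<v<1$. Differentiation yields
$$\psi'=\frac x2+\frac1{2M}=\frac{(1+v)M}2,\qquad\psi''=-\frac{1-v}{2G},\qquad a\psi'+|\psi''|G^2=G.\tag{2.3}$$
Since $\psi(0+)=0$, the function $\psi$ is positive, increasing and strictly concave.

Put $c_*=\frac12\log(2\pi/e)$. Then $\psi(a)=\log a+c_*+\frac12\mathbb EW_a^2$, and $\mathbb EW_a^2\le2M^2\le2/a^2$. It follows that
$$0\le\psi(a)-\log a-c_*\le a^{-2},\qquad\inf_{a\ge a_1}a\psi'(a)>0\quad\text{for every }a_1>0.\tag{2.4}$$
Finally, we put
$$B(a,s)=\psi(s)+\psi'(s)(a-s)-\psi(a)\ge0.$$

## 3. The entropy inequality

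### 3.1. Preparation

We begin with a one-dimensional comparison.

**Lemma 3.1.** *Let $V$ have a smooth positive density $p$ on $[0,\infty)$ with $(\log p)''\le-1$. Put $a=p(0)$, $\mu=\mathbb EV$ and $\delta=M(a)-\mu$. Then $\delta\ge0$, and*
$$\operatorname{Ent}V\le\tfrac12\log(2\pi e)-\psi(a),\qquad1-\operatorname{Var}V-a\mu\le a\delta+2\sqrt{\delta\,\mathbb EW_a^3}.$$

*Proof.* Let $J(t)$ be the value of $p$ at the $t$-quantile of $V$, and define $J_0(t)$ in the same way for $W_a$. Then $JJ''\le-1$ and $J_0J_0''=-1$, and the two functions agree at $0$ and at $1$. At a negative minimum of $J-J_0$ we would have $(J-J_0)''\le1/J_0-1/J<0$, which is impossible. Thus, $J\ge J_0$.

The entropy of $V$ is $-\int_0^1\log J$, and that of $W_a$ equals $\frac12\log(2\pi e)-\psi(a)$. This proves the entropy bound.

The quantile function of $V$ is $\int_0^t1/J$. Hence we can couple the variables so that $0\le V\le W_a$, and $\delta=\mathbb E(W_a-V)\ge0$. By the Cauchy–Schwarz inequality,
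$$\operatorname{Var}W_a-\operatorname{Var}V\le2\,\mathbb E[W_a(W_a-V)]\le2\sqrt{\delta\,\mathbb EW_a^3}.$$
It remains to use $1-\operatorname{Var}W_a=aM(a)$. ∎

Let $u_1,\dots,u_n\in\mathbb R^n$ have Gram matrix $R$. Let $Z$ be a standard Gaussian vector conditioned on
$$K=\{z\in\mathbb R^n:\langle z,u_i\rangle\le b_i\text{ for all }i\}.$$
The number $a_i$ is the Gaussian surface measure of the $i$-th facet of $K$, divided by $P_R(b)$. The divergence theorem gives
$$m:=\mathbb EZ=-\sum_ia_iu_i,\qquad n-\mathbb E|Z|^2=\sum_ia_ib_i.$$
Hence the middle term in Theorem 1.5 is
$$\mathcal E:=-\log P_R(b)+\tfrac12\big(n-\mathbb E|Z|^2\big)=\tfrac n2\log(2\pi e)-\operatorname{Ent}Z.$$

By Prékopa's theorem, Lemma 3.1 applies to $V_i=b_i-\langle Z,u_i\rangle$, whose density at $0$ is $a_i$. Put
$$\mu_i=\mathbb EV_i,\qquad\delta_i=M(a_i)-\mu_i\ge0,\qquad g_i=a_i\mu_i\in[0,G(a_i)].$$

Let $w_i$ be the gradient of $a_i$ with respect to the mean of the underlying Gaussian vector. Then $w_i=a_i(m_i-m)$, where $m_i$ is the Gaussian barycentre of the $i$-th facet. Since $\langle m_i,u_i\rangle=b_i$, we can write
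$$w_i=g_iu_i+\xi_i,\qquad\xi_i\perp u_i.$$
Differentiating the formula for $m$ with respect to the Gaussian mean gives
$$\mathrm{Id}-\operatorname{Cov}Z=\sum_iu_iw_i^\top.\tag{3.1}$$
All these quantities are functions of $b$.

### 3.2. Proof of the inequalities in Theorem 1.5

The vector $(V_1,\dots,V_n)$ has entropy $\operatorname{Ent}Z+\frac12\log\det R$. The lower bound therefore follows from subadditivity of entropy and Lemma 3.1.

For the upper bound we use the Föllmer process [9, 14], which is a time change of Eldan's stochastic localization [7]. The argument is in the spirit of the martingale proof of the Gaussian isoperimetric inequality by Barthe and Maurey [2], but it follows each facet separately.

**Step 1: A representation of the entropy.** Let $Y_t$, $0\le t\le1$, be the sum of $tZ$ and an independent Brownian bridge. Put
$$\tau=1-t,\qquad b_i(t)=\frac{b_i-\langle Y_t,u_i\rangle}{\sqrt\tau}.$$
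We need the following standard facts [9, 14].

- Given the past $\mathcal F_t$ of $Y$, the law of $Z$ is $\mathrm N(Y_t,\tau\,\mathrm{Id})$ conditioned on $K$.
- We have $dY_t=U_t\,dt+d\mathsf B_t$, where $\mathsf B$ is a Brownian motion and $U_t=\mathbb E[Z-Y_t\mid\mathcal F_t]/\tau$ is the gradient of $\log P_R(b(t))$ with respect to $Y_t$.
- We have $-\log P_R(b)=\frac12\int_0^1\mathbb E|U_t|^2\,dt$.

Write $a_i(t)$, $g_i(t)$, and so on, for the values at $b(t)$. Taking the trace in (3.1) and using $\mathbb E|Z-Y_t|^2=\tau^2\mathbb E|Z|^2+nt\tau$, we obtain
$$\frac1\tau\sum_i\mathbb Eg_i(t)=\frac n\tau-\frac{\mathbb E\operatorname{tr}\operatorname{Cov}(Z\mid\mathcal F_t)}{\tau^2}=n-\mathbb E|Z|^2+\mathbb E|U_t|^2.$$
Consequently,
$$\mathcal E=\sum_i\mathbb E\int_0^1g_i(t)\,\frac{dt}{2\tau}.\tag{3.2}$$

**Step 2: The contribution of one facet.** The process $a_i(t)/\sqrt\tau$ is the surface measure of the $i$-th facet under $\mathrm N(Y_t,\tau\,\mathrm{Id})$, divided by $P_R(b(t))$. Numerator and denominator solve the backward heat equation, and the drift of $Y$ is the logarithmic gradient of the denominator. Hence the quotient is a local martingale, and
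$$da_i(t)=-\frac{a_i(t)}{2\tau}\,dt+\frac1{\sqrt\tau}\langle w_i(t),d\mathsf B_t\rangle.\tag{3.3}$$

By Itô's formula, the drift of $\psi(a_i(t))$ is $-(g_i+e_i)/(2\tau)$, where
$$e_i:=a_i\psi'(a_i)+|\psi''(a_i)|\big(g_i^2+|\xi_i|^2\big)-g_i.$$
Use (2.3) and $0\le g_i\le G$, with all functions evaluated at $a_i$. This gives
$$e_i=(G-g_i)\big(1-|\psi''|(G+g_i)\big)+|\psi''||\xi_i|^2\ \ge\ v\,a_i\delta_i+|\psi''||\xi_i|^2\ \ge\ 0.\tag{3.4}$$
A nonnegative local martingale is a supermartingale, so
$$\mathbb E\int_0^1\big(g_i(t)+e_i(t)\big)\frac{dt}{2\tau}\le\psi(a_i).$$

Define
$$D=\sum_i\psi(a_i)-\mathcal E,\qquad D_i=\mathbb E\int_0^1e_i(t)\,\frac{dt}{2\tau}.$$
Summing over $i$ and using (3.2), we obtain $D\ge\sum_iD_i\ge0$. ∎

Clearly, $D=0$ if $R=\mathrm{Id}$. The converse follows from Lemma 3.3 below.

### 3.3. Stability

In the next two lemmas, $\mathcal J\subset(0,\infty)$ is a compact interval and the constants depend only on $\mathcal J$.

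**Lemma 3.2.** *Let $s\in\mathcal J$ and $\Gamma_i=B(a_i,s)+D_i$. Then*
$$|a_i-s|\le C\big(\sqrt{\Gamma_i}+\Gamma_i\big),\qquad\min\{1,(\mu_i-M(s))^2\}\le C\,\Gamma_i.$$

*Proof.* The first bound follows from $B(a,s)\ge c\min\{(a-s)^2,|a-s|\}$.

For the second, we may assume that $\Gamma_i$ is small. Then $a_i$ lies in a fixed compact subset of $(0,\infty)$, and it suffices to show that $\delta_i\le C\sqrt{D_i}$.

Let $T_i$ be the exit time of $a_i(t)$ from a fixed compact neighbourhood of this subset in $(0,\infty)$. Up to time $T_i$, formula (3.4) gives
$$e_i\ge c\big(\delta_i+|\xi_i|^2\big),\qquad|w_i|^2\le C(1+e_i),\qquad0\le\delta_i,\mu_i\le C.\tag{3.5}$$
Let $t\le1/2$. By (3.3), the variable $a_i(t\wedge T_i)-a_i$ has mean $O(t)$ and second moment at most $C(t+D_i)$. Chebyshev's inequality and Taylor's formula yield
$$\mathbb P[T_i\le t]\le C(t+D_i),\qquad\mathbb EM\big(a_i(t\wedge T_i)\big)\ge M(a_i)-C(t+D_i).\tag{3.6}$$

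The process $\sqrt\tau\,\mu_i(t)=\mathbb E[V_i\mid\mathcal F_t]$ is a martingale, so $\mathbb E\mu_i(t\wedge T_i)\le\mu_i+Ct$. Therefore,
$$\mathbb E[\delta_i(t);\,t<T_i]\ge\delta_i-C(t+D_i).$$
Integrating over $[0,t_0]$ and using (3.5), we get $\delta_i\le C(t_0+D_i/t_0)$ for all $t_0\in(0,1/2]$. Optimizing in $t_0$ completes the proof. ∎

**Lemma 3.3.** *If $a_1,\dots,a_n\in\mathcal J$, then $R_{ij}^2\le Cn\sqrt D$ for all $i\ne j$.*

*Proof.* We may assume that $n\sqrt D$ is small. Take $t_0=c/n$. By (3.6), with probability at least $1/2$ all the times $T_i$ exceed $t_0$. By (3.5) and $\sum_iD_i\le D$, there is then a threshold vector at which all $a_i$ lie in a fixed compact interval and
$$\sum_i\big(\delta_i+|\xi_i|^2\big)\le CnD.$$
At this threshold vector, $g_j=G(a_j)-a_j\delta_j\ge c$ for all $j$. Evaluate the quadratic form (3.1) at $u_i$ and apply Lemma 3.1:
$$\sum_{j\ne i}g_jR_{ij}^2=1-\operatorname{Var}V_i-g_i-\sum_jR_{ij}\langle\xi_j,u_i\rangle\le C\sqrt{\delta_i}+\sum_j|\xi_j|\le Cn\sqrt D.\qquad∎$$

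## 4. Single crossing and simplices with large inradius

*Proof of Corollary 1.6.* Put $f(x)=\log F_R(x)-n\log\Phi(x)$. At $b=x\mathbf 1$, let $s=\lambda(x)$ and $\Gamma=\sum_iB(a_i,s)+D\ge0$. Since $\sum_i(a_i-s)=f'$, the definitions of $\psi$, $B$ and $D$ give
$$-f+\tfrac12xf'=\psi'(s)f'-\Gamma.$$
By (2.3), this means that
$$f'+2M(s)f=2M(s)\,\Gamma\ge0.\tag{4.1}$$
The logarithmic derivative of $\lambda^{-2}$ is $2M(s)$, and the claim follows. ∎

The next argument is a simple instance of the variation diminishing property of the Gaussian kernel [13].

*Proof of Theorem 1.4.* If $\rho=0$, then $f(0)=0$, and (4.1) gives $\sigma-\sigma_0=f'(0)\ge0$. Equality forces $D=0$, and then $R=\mathrm{Id}$ by Lemma 3.3.

Now let $\rho>0$, and put $y(h)=F_{R^\circ}(\kappa h)-\Phi(\kappa h)^n$. The volumes of $S$ and $S^*$ agree, so $\int y\varphi=0$ by (2.1). By Corollary 1.6, there is $h_1$ such that $(h-h_1)y(h)\ge0$ for all $h$. Hence
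$$\sqrt\rho\,\alpha(S)\,(\sigma-\sigma_0)=\int(h-h_1)\,y(h)\varphi(h)\,dh\ge0.$$
Equality implies $y\equiv0$. Then (4.1) and Lemma 3.3, applied to $R^\circ$, give $R^\circ=\mathrm{Id}$, that is, $R=R_\rho$. ∎

## 5. The exact isoperimetric inequality

Let $S$ be a simplex with $\sigma\le\sigma_0$, and write $\alpha=\alpha(S)$. By Theorem 1.4, we may assume that $\rho>0$, and it suffices to prove that $R-\rho\mathbf 1\mathbf 1^\top$ is positive definite.

### 5.1. Preparation and proof of Theorem 1.2(b)

The symbols $a_i,\mu_i,m,D$ without arguments refer to $R$ and $b=0$. Put $a_0=\sigma_0/n$. Since $-\log\det R_\rho\le n\kappa^2$, Theorem 1.5 for $S^*$ gives
$$n\psi(a_0)-\tfrac12n\kappa^2\le\log(1/\alpha)\le n\psi(a_0).\tag{5.1}$$
For $S$ we have
$$\log(1/\alpha)=n\psi(a_0)+\psi'(a_0)(\sigma-\sigma_0)-\sum_iB(a_i,a_0)-D.$$
It follows that
$$\sum_iB(a_i,a_0)+D\le\tfrac12n\kappa^2.\tag{5.2}$$

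Fix $n$ and let $\alpha\downarrow2^{-n}$, so that $\kappa\to0$. Then (5.2) and Lemmas 3.2 and 3.3 force $R\to\mathrm{Id}$, uniformly over the simplices under consideration. Thus, in each dimension the assertion holds on some interval of volumes starting at $2^{-n}$. Part (a), with $q=3/4$, covers all but finitely many dimensions. Hence Part (b) follows from Part (a).

### 5.2. Proof of Theorem 1.2(a)

We shall split off a Gaussian summand in the direction of the barycentre $m$. Its coefficients need not be equal, as they were in (2.1). We show that the resulting error is small compared with the deficit in Theorem 1.5.

Constants may depend on $q$, and $n$ is large. We write $\varepsilon_n$ for any quantity that is $O(n^{-k})$ for every $k$, uniformly in $S$.

**Step 1: The barycentre.** Choose $x>0$ with $\Phi(x)=\sqrt q$. By (2.1), $q^n\ge\alpha\ge\bar\Phi(x/\kappa)\,q^{n/2}$. Hence
$$n\kappa^2\le C.$$
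By (5.1), $a_0$ lies in a fixed compact subset of $(0,\infty)$. From (5.2) and Lemma 3.2 we get $a_i\le C$ and
$$\sum_i\min\big\{1,(a_i-a_0)^2+(\mu_i-M(a_0))^2\big\}\le C.$$
Since $0\le a_i\mu_i\le1$, this implies
$$|m|^2=\sum_ia_i\mu_i=nG(a_0)+O(\sqrt n).\tag{5.3}$$

Put $h_0=\sqrt\rho\,na_0$. For $S^*$, the inequality $\delta_i\ge0$ reads $a_0(1+(n-1)\rho)\le M(a_0)$. Thus,
$$nG(a_0)\ge h_0^2+(1-\rho)na_0^2.$$
Together with (5.3), this shows that $\eta:=h_0/|m|\le1-c$.

**Step 2: Conditioning.** Let $N\in\mathbb R^n$ and $N'\in\mathbb R$ be independent and standard Gaussian. Put
$$X_i=\langle N,u_i\rangle,\qquad H=\eta\,\frac{\langle N,m\rangle}{|m|}+\sqrt{1-\eta^2}\,N'.$$
Then $\operatorname{Cov}(X_i,H)=-r_i$, where
$$r_i=\beta\mu_i\in[0,\eta],\qquad\beta=\frac{h_0}{|m|^2}=\frac{(1+o(1))\,\kappa}{M(a_0)}.$$
Write $\mathbf r=(r_1,\dots,r_n)^\top$. The vector $X+\mathbf rH$ is independent of $H$, and its covariance matrix $R-\mathbf r\mathbf r^\top$ is nonsingular because $\eta<1$. Let $R'$ be its correlation matrix. Define
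$$\kappa_i=\frac{r_i}{\sqrt{1-r_i^2}},\qquad L(h)=\log P_{R'}(\kappa_1h,\dots,\kappa_nh),\qquad L_0(h)=n\log\Phi(\kappa h).$$

The conditional density of $H$ given $X\le0$ is $p=\varphi e^L/\alpha$. We compare it with $p_0=\varphi e^{L_0}/\alpha$, and write $\mathbb E_p$ and $\mathbb E_0$ for integration against these densities. Both are strongly log-concave. Both have mean $h_0$, by the choice of $\eta$ and by (2.1). Integration by parts gives
$$\mathbb E_pL'=\mathbb E_0L_0'=h_0.\tag{5.4}$$

Let $a_i(h),\mu_i(h),D_i(h),D(h)$ refer to $R'$ and the thresholds $\kappa_ih$. Then $L'(h)=\sum_i\kappa_ia_i(h)$. Conditioning on $H$, and using $\operatorname{Var}V_i\le1$, we find
$$\mathbb E_pa_i(h)=a_i\sqrt{1-r_i^2},\qquad\beta\,\mathbb E_p\mu_i(h)=\kappa_i,\qquad\operatorname{Var}_p\mu_i(h)\le\frac1{1-r_i^2}\le C.\tag{5.5}$$

Put
$$s(h)=\lambda(\kappa h),\qquad f=L-L_0=\log(p/p_0),\qquad A(h)=\sum_i\big(a_i(h)-s(h)\big),$$
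$$\Gamma(h)=\sum_iB(a_i(h),s(h))+D(h),\qquad\Gamma_i(h)=B(a_i(h),s(h))+D_i(h).$$
As in Section 4, the definitions give the identity
$$\psi'(s)\,A=\Gamma-f+\tfrac12hf'.\tag{5.6}$$

Let $I=[h_0-\log n,\ h_0+\log n]$. We have $0\le\kappa h_0\le C$. By (5.4), $a_0=\sqrt{1+\kappa^2}\;\mathbb E_0s$, and so $s(h)=a_0+o(1)$ uniformly on $I$. Define
$$\gamma=\mathbb E_p[\Gamma;I],\qquad\gamma_i=\mathbb E_p[\Gamma_i;I],\qquad\Lambda=\mathbb E_p[|f'|;I].$$
Note that $\sum_i\gamma_i\le\gamma$. Our aim is to prove that $\gamma\le\varepsilon_n$.

**Step 3: Comparison of $p$ and $p_0$.** We claim that
$$\mathbb E_p[|f|;I]\le C\Lambda\log^2n+\varepsilon_n,\tag{5.7}$$
$$n\,|\mathbb E_ps-\mathbb E_0s|\le C\Lambda\log^2n+\varepsilon_n,\tag{5.8}$$
$$|\mathbb E_p[f';I]|\le C\kappa\Lambda\log^2n+\varepsilon_n.\tag{5.9}$$

By (2.2), both densities give mass $\varepsilon_n$ to $I^c$. Apply the last inequality in (2.2) to $e^f$ and to $p_0$ conditioned on $I$. This gives
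$$\|p-p_0\|_1\le C\Lambda+\varepsilon_n.\tag{5.10}$$

Since $L'\ge0$, we have $\sup p\le\int|p'|\le h_0+\mathbb E_p|h|\le C\sqrt n$. Since $-C\le(\log p_0)''\le-1$, we have $p_0\ge e^{-C\log^2n}$ on $I$. Thus, $f\le C\log^2n$ on $I$. Now (5.7) follows from (5.10) and the elementary inequality $|f|e^f\le(1+f_+)|e^f-1|$.

For (5.8), subtract from $s$ its tangent line at $h_0$. This does not change $\mathbb E_ps-\mathbb E_0s$, because the means agree. The remainder is at most $C\kappa^2(h-h_0)^2$ in absolute value, so (5.10) and (2.2) apply.

Finally, (5.4) gives $\mathbb E_pf'=n\kappa(\mathbb E_0s-\mathbb E_ps)$. The contribution of $I^c$ to $\mathbb E_pf'$ is $\varepsilon_n$. Indeed, $L_0'=n\kappa s$ grows at most linearly, $L'p=p'+hp$, and the values of $p$ at the endpoints of $I$ are $\varepsilon_n$ by unimodality and (2.2). Hence (5.9) follows from (5.8).

**Step 4: A bound for $\Lambda$.** We show that
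$$\Lambda\le C\kappa\gamma+\varepsilon_n.\tag{5.11}$$
Put
$$\bar M=\mathbb E_p[M(s)\mid I],\qquad\bar\kappa=\beta\bar M=(1+o(1))\kappa,\qquad d_i=\mathbb E_p\mu_i(h)-\bar M.$$
By (5.5), $\kappa_i-\bar\kappa=\beta d_i$.

Let $\Omega_i=\{h\in I:|\mu_i(h)-M(s(h))|\le1\}$, and let $t_i$ be the $p$-measure of its complement in $\mathbb R$. Lemma 3.2 gives $t_i\le C\gamma_i+\varepsilon_n$. Write
$$d_i=\mathbb E_p[\mu_i(h)-M(s);\Omega_i]-\mathbb E_p[M(s)-\bar M;I\setminus\Omega_i]+\mathbb E_p[\mu_i(h)-\bar M;\Omega_i^c].$$
By Lemma 3.2 and the variance bound in (5.5),
$$|d_i|\le C\sqrt{\gamma_i}+Ct_i+|d_i|t_i+C\sqrt{t_i}.$$
Call $i$ *good* if $\gamma_i\le c_0$, for a sufficiently small constant $c_0$, and *bad* otherwise. For good $i$ we obtain
$$|\kappa_i-\bar\kappa|\le C\kappa\big(\sqrt{\gamma_i}+\varepsilon_n\big).\tag{5.12}$$

The formula $f'=\sum_i\kappa_ia_i(h)-n\kappa s$ can be rewritten as
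$$f'=\bar\kappa A+\omega s+Q,$$
where $\omega=n(\bar\kappa-\kappa)+\sum_{i\text{ good}}(\kappa_i-\bar\kappa)$ does not depend on $h$, and
$$Q=\sum_{i\text{ good}}(\kappa_i-\bar\kappa)\big(a_i(h)-s\big)+\sum_{i\text{ bad}}(\kappa_i-\bar\kappa)\,a_i(h).$$
By (5.12) and Lemma 3.2, a good index contributes at most $C\kappa\gamma_i+\varepsilon_n$ to $\mathbb E_p[|Q|;I]$. By (5.5), a bad index contributes at most
$$\beta\mu_ia_i+\bar\kappa a_i\le C\kappa\le C\kappa\gamma_i.$$
Hence $\mathbb E_p[|Q|;I]\le C\kappa\gamma+\varepsilon_n$.

Eliminating $A$ by means of (5.6), we obtain
$$\Big(1-\frac{\bar\kappa h}{2\psi'(s)}\Big)f'=\omega s+\frac{\bar\kappa\,(\Gamma-f)}{\psi'(s)}+Q.$$
By (2.3), the factor on the left equals $(1+\kappa hM(s))^{-1}+o(1)$ on $I$. Thus, it lies between two positive constants. Using (5.7), we conclude that on $I$
$$f'=\omega k+Q_1,\qquad c\le k\le C,\qquad\mathbb E_p[|Q_1|;I]\le C\kappa\big(\gamma+\Lambda\log^2n\big)+\varepsilon_n.$$
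Integrate this identity over $I$ and apply (5.9). This shows that $|\omega|$ obeys a bound of the same form, and therefore so does $\Lambda$. Since $\kappa\log^2n\to0$, we arrive at (5.11).

**Step 5: The surface area.** By (5.5), $\sigma=\mathbb E_p\sum_i\sqrt{1+\kappa_i^2}\,a_i(h)$. Use the inequality $\sqrt{1+\kappa^2}\sqrt{1+\kappa_i^2}\ge1+\kappa\kappa_i$ and (5.4) to obtain
$$\sqrt{1+\kappa^2}\,\sigma\ge\mathbb E_p\sum_ia_i(h)+\kappa h_0,\qquad\sqrt{1+\kappa^2}\,\sigma_0=n\,\mathbb E_0s+\kappa h_0.$$
Since $\sigma\le\sigma_0$ and $a_i(h)\ge0$, it follows from (5.8) that
$$\mathbb E_p[A;I]\le C\Lambda\log^2n+\varepsilon_n.$$

On the other hand, (5.6) reads
$$A=\frac{\Gamma-f}{\psi'(s)}+\zeta f',\qquad\zeta(h)=\frac h{2\psi'(s(h))}.$$
We have $|\zeta(h_0)|\le Ch_0$, and $|\zeta'|\le C$ on $I$. By (5.9) and $\kappa h_0\le C$,
$$|\mathbb E_p[\zeta f';I]|\le Ch_0\,|\mathbb E_p[f';I]|+C\Lambda\log n\le C\Lambda\log^2n+\varepsilon_n.$$
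Combining these estimates with (5.7) and (5.11), we get
$$\gamma\le C\Lambda\log^2n+\varepsilon_n\le C\kappa\gamma\log^2n+\varepsilon_n.$$
Hence $\gamma\le\varepsilon_n$.

**Step 6: Conclusion.** There is $h\in I$ with $\Gamma(h)\le\varepsilon_n$. Lemmas 3.2 and 3.3, applied at this $h$, show that $R'=\mathrm{Id}+o(1)$ in operator norm.

All indices are now good, so (5.12) gives $r_i=(1+o(1))\sqrt\rho$ uniformly in $i$. Since $n\rho\le C$, we obtain, in operator norm,
$$R-\mathbf r\mathbf r^\top=\mathrm{Id}+o(1),\qquad\mathbf r\mathbf r^\top-\rho\mathbf 1\mathbf 1^\top=o(1).$$
Thus, $R-\rho\mathbf 1\mathbf 1^\top$ is positive definite. By Theorem 1.4, $S$ is regular. ∎

## 6. The asymptotic isoperimetric inequality

In this section we prove Theorem 1.3. Let $S$ be an arbitrary simplex, and put $\bar a=\sigma/n$ and $a_0=\sigma_0/n$. We may assume that $n$ is large. Theorem 1.5 and the concavity of $\psi$ give
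$$\log(1/\alpha)\le n\psi(\bar a).\tag{6.1}$$

### 6.1. The case when $\rho\le0$

Applied to $S^*$, inequality (6.1) gives $a_0\ge\lambda(0)$. For $S^*$, the variable $V_1$ has mean $a_0(1+d\rho)$. Its density is decreasing because $\rho\le0$, so it is bounded by $a_0$, and the mean is at least $1/(2a_0)$. Hence
$$\det R_\rho=(1+d\rho)(1-\rho)^d\ge\frac1{2a_0^2}.$$
The lower bound in Theorem 1.5 now yields
$$\log(1/\alpha)\ge n\psi(a_0)-\log a_0-1.\tag{6.2}$$
If $a_0\le n^2$, then (6.1), (6.2) and (2.4) give $\bar a\ge a_0(1-C(\log n)/n)$, as required.

Suppose that $a_0>n^2$, and put $\epsilon=n/a_0$. Let $Z$ be a standard Gaussian vector conditioned on the cone over $S$. Let $Z'=Z+\epsilon N$, with an independent standard Gaussian vector $N$.

Given $Z'$, the vector $Z$ is a Gaussian vector with covariance $\epsilon_1^2\,\mathrm{Id}$ conditioned on the cone, where $\epsilon_1=\epsilon/\sqrt{1+\epsilon^2}$. Rescale it to unit variance. By Fubini's theorem, the resulting numbers $a_i(Z')$ have expectations $\epsilon_1a_i$. Theorem 1.5 and Jensen's inequality give
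$$\operatorname{Ent}(Z\mid Z')\ge\tfrac n2\log(2\pi e\epsilon_1^2)-n\psi(\epsilon\bar a).$$

The mutual information of $Z$ and $Z'$ is at least that of $|Z|$ and $|Z'|$. The latter is at least
$$\operatorname{Ent}|Z|-\operatorname{Ent}(|Z|-|Z'|)\ge-C-\log(\epsilon\sqrt n).$$
Here we used that $|Z|$ has the chi distribution, whose density is bounded uniformly in $n$, and that $\mathbb E(|Z|-|Z'|)^2\le\epsilon^2n$.

Adding the two bounds gives a lower bound for $\operatorname{Ent}Z$, and therefore
$$\log(1/\alpha)\le n\psi(\epsilon\bar a)-(n-1)\log\epsilon+C\log n.$$
Together with (6.2) and (2.4), this implies $n\psi(\epsilon\bar a)\ge n\psi(n)-C\log n$. Using (2.4) once more, we obtain $\bar a\ge a_0(1-C(\log n)/n)$.

### 6.2. The case when $\rho>0$

It suffices to show that $\liminf\sigma/\sigma_0\ge1$ along every sequence of simplices with $n\to\infty$.

Let $h_*$ be the mode of the density proportional to $\varphi(h)\Phi(\kappa h)^n$, and put $x_*=\kappa h_*$. Then
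$$h_*=n\kappa\lambda(x_*),\qquad x_*=n\kappa^2\lambda(x_*).$$
Bounding $n\log\Phi(\kappa h)$ in (2.1) by its tangent line at $h_*$, we get
$$\log(1/\alpha)\ge\tfrac12h_*^2-n\log\Phi(x_*)=n\psi(\lambda(x_*)).\tag{6.3}$$
After passing to a subsequence, one of the following cases occurs.

*Case 1: $n\kappa^2$ is bounded.* Then $x_*$ is bounded, and (6.3) gives $\alpha\le q^n$ for some $q<1$. Theorem 1.2(a) applies.

*Case 2: $n\kappa^2\to\infty$ and $\kappa\to0$.* Then $h_*\to\infty$. By (6.1) and (6.3), we have $\sigma\ge n\lambda(x_*)=h_*/\kappa$. By (2.1) and the bound on the distance between mean and mode,
$$\sigma_0\le\frac{h_*+1}{\sqrt\rho}=(1+o(1))\frac{h_*}\kappa.$$

*Case 3: $\kappa\to\kappa_\infty\in(0,\infty]$.* Write $\alpha=\bar\Phi(z)$ with $z>0$. Among functions with values in $[0,1]$ and Gaussian mean $\alpha$, the indicator of $[z,\infty)$ has the largest first moment. Hence (2.1) gives
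$$\alpha\sigma_0\le\varphi(z)\sqrt{1+\kappa^{-2}}.$$

The function $\bar\Phi(t)e^{t^2/2}$ is decreasing. Thus, the union bound gives $F_R(\sqrt{t^2+2\log n})\ge\Phi(t)$ for $t\ge0$. By the concavity of $\Phi^{-1}\circ F_R$,
$$\alpha\sigma\ge\varphi(z)\sup_{t\ge0}\frac{t+z}{\sqrt{t^2+2\log n}}=\varphi(z)\sqrt{1+\frac{z^2}{2\log n}}.$$
This suffices if $\kappa_\infty=\infty$.

If $\kappa_\infty<\infty$, fix $\theta\in(0,1)$ and put $y=(1-\theta)\sqrt{2\log n}$. For large $n$, formula (2.1) gives
$$\bar\Phi(z)\le\bar\Phi(y/\kappa)+\Phi(y)^n\le\bar\Phi(y/\kappa)+e^{-n^\theta}.$$
Since $\theta$ is arbitrary, $\liminf z^2/(2\log n)\ge\kappa_\infty^{-2}$. This completes the proof of Theorem 1.3. ∎
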